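\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{Bounded isotropy and homogeneous spray geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homogeneous spray manifold $(G/H,\G)$ which is not affine has a relatively compact linear isotropy group. So it has an invariant Riemannian metric and, if $G$ acts effectively, a reductive decomposition. It follows that M.~Xu's correspondence between geodesics and integral curves of $-\eta$, where $\eta$ is the spray vector field, is global for every non-affine homogeneous spray and every linear decomposition $\fg=\fh+\fm$. We give an affine example for which it is not global for any transitive group and any decomposition. We also classify the invariant spray structures on an arbitrary connected coset space. Finally, we remove the homogeneity assumption: the automorphism group of a non-affine spray acts properly if the manifold is closed or the spray is real analytic, while geodesic completeness is not enough.

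\textbf{Mathematics Subject Classification (2010)}: 53B40, 53C30, 53C60

\textbf{Key words}: Berwald curvature, geodesic, homogeneous spray manifold, proper action, reductive decomposition, spray vector field
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background knowledge}
A \emph{spray structure} $\G$ on a manifold $M$ is a system of geodesic equations $\ddot x^i+2\G^i(x,\dot x)=0$, whose coefficients $\G^i(x,y)$ are smooth for $y\neq0$ and positively $2$-homogeneous in $y$ \cite{Sh}. It is \emph{affine} if the coefficients are quadratic in $y$, that is, if it comes from an affine connection. Every Finsler metric has a spray structure, and it is affine exactly for Berwald metrics.

An \emph{automorphism} of $(M,\G)$ is a diffeomorphism which preserves the set of parametrized geodesics. The group of all automorphisms is denoted by $\Aut(M,\G)$. If a Lie group $G$ acts transitively by automorphisms, we write $M=G/H$, $o=eH$, and call $(G/H,\G)$ a \emph{homogeneous spray manifold}. Throughout the paper, $M$ and $G/H$ are connected of dimension $n$, and Lie groups are second countable.

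Let $\fg=\fh+\fm$ be a \emph{linear decomposition}, which means that $\fm$ is any linear complement of $\fh$. It is \emph{reductive} if $\Ad(H)\fm=\fm$. The subscripts $\fh$ and $\fm$ denote the two projections. We identify $T_o(G/H)$ with $\fm$, so the isotropy representation is $\rho(h)y=(\Ad(h)y)_\fm$. We say that $G/H$ has \emph{bounded isotropy} if $\rho(H)$ is relatively compact in $GL(\fm)$.

For a curve $g(t)$ in $G$ we write $g^{-1}\dot g$ for $(L_{g^{-1}})_*\dot g$, and we call the curve \emph{horizontal} if $g^{-1}\dot g\in\fm$ everywhere. A smooth curve $c(t)$ with $c(0)=o$ has, for small $t$, a unique horizontal lifting $\overline c(t)$ with $\overline c(0)=e$. Taking for $c$ the geodesic with $\dot c(0)=y$, one defines the \emph{spray vector field} $\eta:\fm\backslash\{0\}\to\fm$ by
$$\eta(y)=-\tfrac{\rm d}{{\rm d}t}\big|_{t=0}\,\overline c(t)^{-1}\dot{\overline c}(t).$$

\subsection{Motivation and earlier results}
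The spray vector field was introduced by L.~Huang for homogeneous Finsler metrics \cite{Hu}. M.~Xu extended it to left invariant sprays \cite{Xu1} and then to all homogeneous sprays \cite{Xu2}. The theory in \cite{Xu2} rests on two correspondences.
\begin{enumerate}
\item Geodesics through $o$ correspond to integral curves of $-\eta$. This is proved near $t=0$ in general, and on arbitrary intervals if the decomposition is reductive or $H$ is compact \cite[Theorem A]{Xu2}.
\item If the decomposition is reductive, invariant spray structures correspond to $\Ad(H)$-equivariant spray vector fields \cite[Theorem 5.5]{Xu2}.
\end{enumerate}
Homogeneous Finsler manifolds have reductive decompositions when the action is effective, and it is noted in \cite[Section 1.3]{Xu2} that no such result was known for sprays. The later work of X.~Xu and M.~Xu on geodesic orbit and weakly symmetric sprays \cite{XX} also assumes a reductive decomposition.

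Non-reductive examples do exist among affine sprays, even pseudo-Riemannian ones \cite{FR}, and invariant affine connections on arbitrary coset spaces are described by a theorem of H.-C.~Wang \cite{Wa}. This leads to the following question.

\begin{question}\label{q}
Which coset spaces carry invariant spray structures that are not affine? Must they be reductive? What happens to the two correspondences when nothing is assumed about $H$ and $\fm$?
\end{question}

\subsection{Main results}
The first two parts of Question \ref{q} are answered by a rigidity theorem.

\begin{thmA}
For a coset space $G/H$, the following are equivalent:
\begin{enumerate}
\item $G/H$ has a $G$-invariant spray structure which is not affine;
\item $G/H$ has bounded isotropy;
\item $G/H$ has a $G$-invariant Riemannian metric.
\end{enumerate}
If these hold and the kernel of the $G$-action is discrete, then $G/H$ has a reductive decomposition.
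\end{thmA}

Next we remove the assumptions on $H$ and $\fm$ from \cite[Theorem A]{Xu2} for all non-affine sprays. We also show that the affine exception cannot be avoided by a better choice of $G$ or $\fm$.

\begin{thmB}
{\rm(1)} Let $(G/H,\G)$ be a homogeneous spray manifold which is not affine or, more generally, has bounded isotropy. Let $\fg=\fh+\fm$ be any linear decomposition and $I$ any open interval containing $0$. Then every smooth curve $c:I\to G/H$ with $c(0)=o$ has its horizontal lifting $\overline c$ defined on all of $I$. The map $c\mapsto\overline c^{\,-1}\dot{\overline c}$ is a bijection from the geodesics $c:I\to G/H$ with $c(0)=o$ to the integral curves $y:I\to\fm\backslash\{0\}$ of $-\eta$.

{\rm(2)} The affine spray structure on $\R^2\backslash\{0\}$ with the geodesic equation
\begin{equation}\label{ex}
\ddot x=-\det(x,\dot x)^2\,x
\end{equation}
is homogeneous. For every presentation of it as $(G/H,\G)$ and every linear decomposition, there is a periodic geodesic whose integral curve of $-\eta$ blows up in finite time. In particular, no presentation is reductive.
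\end{thmB}

The second correspondence extends to all coset spaces and all decompositions. For $h\in H$ and $y\in\fm$, put
$$Q_h(y)=[(\Ad(h)y)_\fh,(\Ad(h)y)_\fm]_\fm .$$

\begin{thmC}
Let $\fg=\fh+\fm$ be any linear decomposition for $G/H$. Then $\G\mapsto\eta$ is a bijection from the $G$-invariant spray structures on $G/H$ to the smooth positively $2$-homogeneous maps $\eta:\fm\backslash\{0\}\to\fm$ which satisfy
\begin{equation}\label{tw}
\eta(\rho(h)y)=\rho(h)\eta(y)-Q_h(y),\qquad\forall h\in H,\ y\in\fm\backslash\{0\}.
\end{equation}
Moreover:
\begin{enumerate}
\item If the isotropy is not bounded, every such $\eta$ is a quadratic polynomial.
\item If the isotropy is bounded, choose a $\rho(H)$-invariant inner product on $\fm$ and define $\eta_0$ by $\langle\eta_0(y),u\rangle=\langle y,[u,y]_\fm\rangle$ for all $u\in\fm$. Then these maps are exactly the sums $\eta_0+\theta$, where $\theta:\fm\backslash\{0\}\to\fm$ is smooth, positively $2$-homogeneous and $\rho(H)$-equivariant.
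\end{enumerate}
In particular, $G/H$ has an invariant spray structure if and only if it has an invariant affine connection.
\end{thmC}

Condition \eqref{tw} is the analogue for sprays of Wang's theorem, and it comes from a direct calculation. The main content of Theorem C is (1), which says that for unbounded isotropy there are no invariant sprays besides those given by Wang's theorem.

Theorem A suggests that the automorphism group of every non-affine spray, homogeneous or not, might preserve a Riemannian metric. This is false in general, but true in three natural cases.

\begin{thmD}
Let $\G$ be a non-affine spray structure on $M$, with $n\geq2$. Then $\Aut(M,\G)$ is a Lie group of dimension at most $n(n+1)/2$, and this bound is sharp. It acts properly on $M$, and so preserves a Riemannian metric, in each of the following cases:
\begin{enumerate}
\item $(M,\G)$ is homogeneous;
\item $M$ and $\G$ are real analytic;
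\item $M$ is closed, in which case $\Aut(M,\G)$ is compact.
\end{enumerate}
On the other hand, $\R^n$ has a smooth, geodesically complete, non-affine spray structure whose automorphism group preserves no Riemannian metric.
\end{thmD}

Flat $\R^n$ and flat tori show that affine sprays have to be excluded here.

\subsection{Concluding remarks}
Theorems A and D resemble the theorems of Ferrand \cite{Fe} and Schoen \cite{Sc}, by which a non-proper conformal group forces conformal flatness. The idea of testing a diverging sequence of automorphisms against an invariant curvature tensor is familiar from that subject. For a spray, however, there is no conformal class with which to measure the tensor, and a nonzero tensor can have a noncompact stabilizer in $GL(n,\R)$. Our main tool, Lemma \ref{key}, overcomes this by using the dependence of the Berwald curvature on the direction $y$. For earlier results on automorphisms of sprays, see \cite{CS} and, under curvature assumptions in Finsler geometry, \cite{HX}.

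For non-affine sprays, Theorem B makes the equations for parallel translations in \cite[Theorems C and D]{Xu2} available along entire curves, and Theorem A makes the unimodularity assumption in \cite[Theorem E]{Xu2} automatic. We also prove a projective version of Theorem A (Corollary \ref{proj}), and we answer Question 1.7 of \cite{XX} by a short independent argument (Theorem \ref{ws}). The example \eqref{ex} has some incomplete geodesics, and we do not know whether a complete example with the same property exists.

Section 2 fixes the notation. Section 3 contains the main estimate and the proof of Theorem A. Theorems C, B and D are proved in Sections 4, 5 and 6 respectively.

\section{Preliminaries in spray geometry}
The material in this section can be found in \cite{Sh}.

\subsection{Berwald connection}
In standard local coordinates $(x^i,y^j)$, a spray structure is the vector field $\G=y^i\partial_{x^i}-2\G^i\partial_{y^i}$ on $TM\backslash0$. Under a change of coordinates,
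\begin{equation}\label{law}
\widetilde\G^i=\frac{\partial\tilde x^i}{\partial x^j}\G^j-\frac12\frac{\partial^2\tilde x^i}{\partial x^j\partial x^k}y^jy^k.
\end{equation}
Put $\mathbf N^i_j=\partial_{y^j}\G^i$, $\Gamma^i_{jk}=\partial_{y^j}\partial_{y^k}\G^i$ and $\delta_{x^k}=\partial_{x^k}-\mathbf N^l_k\partial_{y^l}$. By \eqref{law}, the functions $\Gamma^i_{jk}(x,y)$ transform like Christoffel symbols. They define the \emph{Berwald connection}.

By a \emph{tensor of type $(1,r)$ and degree $-1$} we mean a smooth family of $r$-linear maps $T_y:(T_xM)^r\to T_xM$, for $x\in M$ and $y\in T_xM\backslash\{0\}$, such that $T_{\lambda y}=\lambda^{-1}T_y$ for $\lambda>0$. We say that $T$ \emph{vanishes over $x$} if $T_y=0$ for all $y\in T_xM\backslash\{0\}$. The horizontal covariant derivative
\begin{equation}\label{nabla}
(\nabla T)^i_{j_1\cdots j_rk}=\delta_{x^k}T^i_{j_1\cdots j_r}+\Gamma^i_{kl}T^l_{j_1\cdots j_r}-\sum_{s=1}^r\Gamma^l_{kj_s}T^i_{j_1\cdots l\cdots j_r}
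\end{equation}
is a tensor of type $(1,r+1)$ and degree $-1$.

\subsection{Berwald curvature and Douglas curvature}
The \emph{Berwald curvature} $\B^i_{jkl}=\partial_{y^j}\partial_{y^k}\partial_{y^l}\G^i$ is a tensor of type $(1,3)$ and degree $-1$. For $n\geq2$ the set $T_xM\backslash\{0\}$ is connected, so $\B\equiv0$ if and only if $\G$ is affine. Every automorphism preserves all the tensors $\nabla^j\B$.

Two spray structures are \emph{projectively equivalent} if their coefficients differ by $P(x,y)y^i$ for a positively $1$-homogeneous function $P$. The \emph{Douglas curvature}
$$\mathbf D^i_{jkl}=\partial_{y^j}\partial_{y^k}\partial_{y^l}\big(\G^i-\tfrac1{n+1}\mathbf N^m_my^i\big)$$
is a tensor of type $(1,3)$ and degree $-1$ which depends only on the projective class of $\G$.

\section{Berwald curvature and bounded isotropy}

\subsection{The main estimate}
Fix an auxiliary Riemannian metric on $M$, and let $\|\cdot\|$ denote the operator norm of multilinear maps.

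\begin{lemma}\label{key}
Let $n\geq2$, and let $T$ be a tensor of type $(1,r)$ and degree $-1$ with $r\geq3$. Let $K,K'\subset M$ be compact sets such that $T$ vanishes over no point of $K$. Then there is $\epsilon>0$ with the following property. If $x\in K$, $x'\in K'$, and $A:T_xM\to T_{x'}M$ is a linear isomorphism satisfying
\begin{equation}\label{inv}
T_y(w_1,\dots,w_r)=A^{-1}T_{Ay}(Aw_1,\dots,Aw_r)
\end{equation}
for all $y\neq0$ and $w_1,\dots,w_r$ in $T_xM$, then $|Aw|\geq\epsilon|w|$ for all $w\in T_xM$.
\end{lemma}

\begin{proof}
For $u\in T_xM$, let $\partial_u$ be the derivative with respect to $y\in T_xM$ in the direction $u$. For $x\in K$ and unit vectors $u,v\in T_xM$, put
$$\mu(x,u,v)=\max_{y\in T_xM,\ |y|=1}|\langle y,v\rangle|^r\,\|(\partial_u^{r-1}T)_y\|.$$

We first show that $\mu>0$. Suppose $\mu(x,u,v)=0$. By homogeneity, $\partial_u^{r-1}T$ vanishes off the hyperplane $v^\perp$, and by continuity it vanishes on $T_xM\backslash\{0\}$. So for each $y\notin\R u$, the map $t\mapsto T_{y+tu}$ is a polynomial on $\R$. It tends to $0$ as $t\to\infty$, because $T$ has degree $-1$ and is bounded on the unit sphere. Hence $T_y=0$. Since $n\geq2$, such $y$ are dense, so $T$ vanishes over $x$, a contradiction. As $\mu$ is continuous on a compact set, we have $\mu\geq\mu_0$ for some constant $\mu_0>0$.

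The $y$-derivatives of $T$ of order $r-1$ have degree $-r$. So there is $C>0$ such that
\begin{equation}\label{up}
\|(\partial_w^{r-1}T)_z\|\leq C|w|^{r-1}|z|^{-r},\qquad\forall x'\in K',\ w,z\in T_{x'}M,\ z\neq0.
\end{equation}

Let $\sigma$ and $\tau$ be the smallest and largest singular values of $A$, and let $u,v$ be unit eigenvectors of $A^*A$ for $\sigma^2,\tau^2$ respectively. Then
$$|Au|=\sigma,\qquad\|A^{-1}\|=\sigma^{-1},\qquad\|A\|=\tau,\qquad|Ay|\geq\tau|\langle y,v\rangle|.$$
Applying $\partial_u^{r-1}$ to \eqref{inv} gives
$$(\partial_u^{r-1}T)_y(w_1,\dots,w_r)=A^{-1}(\partial_{Au}^{r-1}T)_{Ay}(Aw_1,\dots,Aw_r).$$
Therefore, by \eqref{up},
$$|\langle y,v\rangle|^r\,\|(\partial_u^{r-1}T)_y\|\leq|\langle y,v\rangle|^r\cdot\sigma^{-1}\cdot C\sigma^{r-1}|Ay|^{-r}\cdot\tau^r\leq C\sigma^{r-2}.$$
Thus $\mu_0\leq C\sigma^{r-2}$, and we may take $\epsilon=(\mu_0/C)^{1/(r-2)}$.
\end{proof}

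\subsection{Proof of Theorem A}
The equivalence of (2) and (3) is standard: both say that $\rho(H)$ preserves an inner product on $\fm$.

Assume (1), and first let $n\geq2$. By homogeneity, $\B$ does not vanish over $o$. Lemma \ref{key} with $T=\B$ and $K=K'=\{o\}$ gives $\|\rho(h)^{-1}\|\leq\epsilon^{-1}$ for all $h\in H$. Replacing $h$ by $h^{-1}$, we also get $\|\rho(h)\|\leq\epsilon^{-1}$. This proves (2).

If $n=1$, then $\G^1(o,y)-\G^1(o,-y)=\lambda y|y|$ with $\lambda\neq0$. By \eqref{law}, this map commutes with $\rho(H)$, so $\rho(H)\subset\{\pm1\}$.

Assume (3), and let $\G_0$ be the spray structure of an invariant Riemannian metric. Then $\G^i=\G_0^i+|y|y^i$ defines an invariant spray structure. It is not affine, since it is not even in $y$.

For the last statement we use the usual Killing form argument, as in \cite{KS}. An isometry of a connected manifold is determined by its $1$-jet at a point. So $\ker\rho$ is the kernel of the action, and $\rho_*$ embeds $\fh$ in $\mathfrak{so}(n)$. For $0\neq z\in\fh$, both $\mathrm{ad}(z)|_\fh$ and $\rho_*(z)$ are skew-symmetric for suitable inner products, and $\rho_*(z)\neq0$. Hence
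$$\mathrm{Tr}\big(\mathrm{ad}(z)^2\big)=\mathrm{Tr}\big((\mathrm{ad}(z)|_\fh)^2\big)+\mathrm{Tr}\big(\rho_*(z)^2\big)<0.$$
The Killing form of $\fg$ is therefore nondegenerate on $\fh$, and $\fg=\fh+\fh^\perp$ is a reductive decomposition. \qed

\subsection{Regularity and a projective version}

\begin{remark}
For $n\geq2$, the implication (1)$\Rightarrow$(2) only needs $f=(\G^i(o,\cdot))$ to be $C^2$ on $\fm\backslash\{0\}$. Indeed, $f(Ay)-Af(y)$ is quadratic for $A\in\rho(H)$, and the second derivatives of $f$ are bounded. With $\sigma$ and $u$ as in the proof of Lemma \ref{key}, we get
$$|\partial_u^2f(y)-\partial_u^2f(y')|=|A^{-1}(\partial_{Au}^2f(Ay)-\partial_{Au}^2f(Ay'))|\leq C\sigma .$$
If the isotropy is not bounded, $\sigma$ can be arbitrarily small. Passing to a limit, we find a unit vector $u$ for which $\partial_u^2f$ is constant. For $y\notin\R u$, the map $t\mapsto f(y+tu)$ is then a polynomial, while
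$$f(y+tu)=t^2f(u+y/t)=t^2f(u)+t\,{\rm d}f_u(y)+\tfrac12{\rm d}^2f_u(y,y)+o(1)\quad\mbox{as }t\to+\infty.$$
So $f(y)=\frac12{\rm d}^2f_u(y,y)$ is quadratic.

Here $C^2$ cannot be lowered to $C^{1,1}$. On $\R^2$, the coefficients $\G^1=y^2|y^2|$, $\G^2=0$ are invariant under translations and $\mathrm{diag}(\lambda^2,\lambda)$, $\lambda>0$. The implication also fails for conic sprays: $\G^i=\sqrt{y^1y^2}\,y^i$ on the cone $y^1,y^2>0$ is invariant under translations and $\mathrm{diag}(\lambda,\lambda^{-1})$.
\end{remark}

\begin{corollary}\label{proj}
Let $\G$ be a spray structure on $G/H$, $n\geq2$, whose projective class is $G$-invariant and whose Douglas curvature is not identically zero. Then $G/H$ has bounded isotropy, and $\G$ is projectively equivalent to a $G$-invariant spray structure.
\end{corollary}

\begin{proof}
Lemma \ref{key} with $T=\mathbf D$ gives bounded isotropy as above. So there is an invariant smooth measure, locally $e^{\varphi(x)}{\rm d}x^1\cdots{\rm d}x^n$. Let $\mathbf S=\mathbf N^m_m-y^m\partial_{x^m}\varphi$ be the S-curvature. Adding $Py^i$ to $\G^i$ adds $(n+1)P$ to $\mathbf S$. Hence Shen's projective spray $\G^i-\frac1{n+1}\mathbf Sy^i$ \cite{Sh} depends only on the projective class and the measure, and so it is $G$-invariant.
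\end{proof}

\section{Homogeneous spray structure and spray vector field}
In this section $\fg=\fh+\fm$ is an arbitrary linear decomposition.

\subsection{Acceleration of a lifted curve}
For a smooth curve $g(t)$ in $G$, put
$$y_g=(g^{-1}\dot g)_\fm,\qquad z_g=(g^{-1}\dot g)_\fh,\qquad a_g=\dot y_g+[z_g,y_g]_\fm .$$
These are unchanged by left translations of $g(t)$. Near $o$ we use the chart $x\mapsto\exp x\cdot o$, $x\in\fm$.

\begin{lemma}\label{acc}
{\rm(1)} If $h(t)$ is a smooth curve in $H$ and $g'=gh^{-1}$, then
$$y_{g'}=\rho(h)y_g\qquad\mbox{and}\qquad a_{g'}=\rho(h)a_g+Q_h(y_g).$$
{\rm(2)} If $g(0)=e$ and $x(t)$ represents $g(t)\cdot o$ in the chart above, then $y_g(0)=\dot x(0)$ and $a_g(0)=\ddot x(0)$.
\end{lemma}

\begin{proof}
(1) Put $\zeta=\dot hh^{-1}\in\fh$. Then $g'^{-1}\dot g'=\Ad(h)(g^{-1}\dot g)-\zeta$, so
$$y_{g'}=\rho(h)y_g,\qquad z_{g'}=\Ad(h)z_g+(\Ad(h)y_g)_\fh-\zeta .$$
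Since $\rho$ is a representation with differential $z\mapsto[z,\cdot]_\fm$, we have
$$\dot y_{g'}=\rho(h)\dot y_g+[\zeta,y_{g'}]_\fm,\qquad[\Ad(h)z_g,y_{g'}]_\fm=\rho(h)[z_g,y_g]_\fm .$$
The terms containing $\zeta$ cancel in $a_{g'}$, and the formula follows.

(2) Two liftings of the same curve which start at $e$ differ by a curve $h(t)$ with $h(0)=e$, and $Q_e=0$. So by (1) we may assume $g(t)=\exp x(t)$. Then $g^{-1}\dot g=\dot x-\frac12[x,\dot x]+O(t^2)$. Since $x(t)=t\dot x(0)+O(t^2)$, this equals $\dot x+O(t^2)$.
\end{proof}

\begin{lemma}\label{geo}
Let $\G$ be an invariant spray structure on $G/H$, and let $g(t)$ be any smooth curve in $G$ with $y_g$ nowhere zero. Then $g(t)\cdot o$ is a geodesic if and only if
$$\dot y_g+[z_g,y_g]_\fm+\eta(y_g)=0 .$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{acc}(2) to the horizontal lifting of the geodesic with initial velocity $y$. In our chart, with a basis $\{e_i\}$ of $\fm$, this gives
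\begin{equation}\label{etaG}
\eta(y)=2\G^i(0,y)e_i .
\end{equation}
Now fix $t_0$ and apply Lemma \ref{acc}(2) to $g(t_0)^{-1}g(t_0+t)$. By \eqref{etaG} and the invariance of $\G$, the curve $g(t)\cdot o$ satisfies the geodesic equation at $t_0$ if and only if $a_g(t_0)=-\eta(y_g(t_0))$.
\end{proof}

\subsection{Proof of Theorem C}
The value of a spray structure at a nonzero vector is the $2$-jet of the geodesic with that initial velocity. Describe the $2$-jets of curves at $o$ by $(y,a)=(\dot x(0),\ddot x(0))$. By \eqref{etaG}, the restriction of an invariant spray structure to $T_o(G/H)\backslash\{0\}$ is the set of $2$-jets
$$J_\eta=\{(y,-\eta(y))\ |\ y\in\fm\backslash\{0\}\},$$
and $\eta$ is smooth and positively $2$-homogeneous. The set $J_\eta$ is $H$-invariant, and it determines $\G$.

Conversely, let $\eta$ be smooth and positively $2$-homogeneous, and suppose $J_\eta$ is $H$-invariant. Then the $G$-translates of $J_\eta$ assign exactly one $2$-jet to each nonzero tangent vector of $G/H$. This assignment is smooth because $G\to G/H$ has smooth local sections, and it is positively $2$-homogeneous by \eqref{law}. So it is an invariant spray structure, and its spray vector field is $\eta$ by \eqref{etaG}.

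If $g(t)$ is a lifting of $c(t)$ with $g(0)=e$ and $h\in H$, then $hg(t)h^{-1}$ is a lifting of $h\cdot c(t)$ which starts at $e$. By Lemma \ref{acc}, $h$ therefore acts on $2$-jets by
$$(y,a)\mapsto(\rho(h)y,\ \rho(h)a+Q_h(y)).$$
So $J_\eta$ is $H$-invariant exactly when \eqref{tw} holds. This proves the bijection.

Statement (1) follows from Theorem A and \eqref{etaG}.

For (2), it suffices to check that $\eta_0$ satisfies \eqref{tw}. Write $\Ad(h)y=y'+p$ and $\Ad(h)u=u'+q$, with $y',u'\in\fm$ and $p,q\in\fh$. The maps $[p,\cdot]_\fm$ and $[q,\cdot]_\fm$ are skew-symmetric on $\fm$, and $[q,p]_\fm=0$. Hence
\begin{align*}
\langle\rho(h)\eta_0(y),u'\rangle&=\langle y,[u,y]_\fm\rangle=\langle y',[u'+q,y'+p]_\fm\rangle\\
&=\langle\eta_0(y'),u'\rangle+\langle[p,y']_\fm,u'\rangle .
\end{align*}
Since $[p,y']_\fm=Q_h(y)$, this is \eqref{tw}.

Finally, an invariant affine connection has an invariant spray structure. Conversely, an invariant spray structure is affine in case (1), and in case (2) there is an invariant Levi-Civita connection. \qed

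\section{Geodesics on a homogeneous spray manifold}

\subsection{Proof of Theorem B(1)}
By Theorem A, the isotropy is bounded. Choose a $\rho(H)$-invariant inner product on $\fm$ and extend it arbitrarily to $\fg$. We obtain an invariant Riemannian metric on $G/H$ and a left invariant, hence complete, Riemannian metric on $G$. Every horizontal curve in $G$ has the same speed as its projection to $G/H$.

Let $c:I\to G/H$ be a smooth curve with $c(0)=o$. The curve $(t,\overline c(t))$ is an integral curve of a smooth vector field on the closed submanifold $\{(t,g)\ |\ g\cdot o=c(t)\}$ of $I\times G$. Suppose its maximal interval has an endpoint $t_1\in I$. Between $0$ and $t_1$, the length of $\overline c$ equals that of $c$, which is finite. So this part of the integral curve stays in a compact set, which contradicts maximality. Thus $\overline c$ is defined on $I$.

Conversely, for any smooth $y:I\to\fm$, the solution of $g^{-1}\dot g=y(t)$, $g(0)=e$, has speed $|y(t)|$, so it also exists on $I$. Hence $c\mapsto\overline c^{\,-1}\dot{\overline c}$ is a bijection from the smooth curves $c:I\to G/H$ with $c(0)=o$ to the smooth curves $y:I\to\fm$. By Lemma \ref{geo} with $z_g=0$, $c$ is a geodesic if and only if $y$ is nowhere zero and $\dot y=-\eta(y)$. \qed

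\subsection{Proof of Theorem B(2)}
The underlying paths of \eqref{ex} are classical. Written as graphs $u=u(s)$, they solve the equation $u''=(su'-u)^3$ of Lie and Tresse.

Along a solution of \eqref{ex}, $k=\det(x,\dot x)$ is constant. If $k\neq0$, then
$$x(t)=\cos(kt)\,x(0)+k^{-1}\sin(kt)\,\dot x(0),$$
which has minimal period $2\pi/|k|$. If $k=0$, then $x(t)=(1+\lambda t)x(0)$ for some $\lambda\neq0$.

First we show that the automorphism group is $S=\{A\in GL(2,\R)\ |\ \det A=\pm1\}$. Clearly $S$ acts transitively by automorphisms. Let $\phi$ be an automorphism fixing the point $e_1=(1,0)$, and let $A$ be its differential there. Among the geodesics starting at this point, only the one with initial velocity $e_1$ has the maximal interval $(-1,\infty)$. So $Ae_1=e_1$. Minimal periods are preserved, so $|\det(e_1,Ae_2)|=1$. Thus $A\in S$, and the automorphisms $A$ and $\phi$ have the same $1$-jet at $e_1$. An automorphism of an affine connection on a connected manifold is determined by its $1$-jet at a point \cite[Chapter VI]{KN}, so $\phi=A$.

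Next, let $G$ act transitively by automorphisms. Conjugating by an element of $S$, we may assume $o=e_1$. The action is given by a smooth homomorphism $f:G\to S$, and $f_*(\fg)x=\R^2$ for all $x\neq0$. A two-dimensional subalgebra of $\mathfrak{sl}(2,\R)$ preserves a line, so $f_*(\fg)=\mathfrak{sl}(2,\R)$. Moreover $\fh=f_*^{-1}(\R E)$, where $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For any linear decomposition, $f_*$ therefore maps $\fm$ isomorphically onto a complement of $\R E$. So there are constants $\alpha,\beta$ with
$$f_*(\fm)=\left\{\begin{pmatrix}p&\alpha p+\beta k\\k&-p\end{pmatrix}\ \Big|\ p,k\in\R\right\}.$$

Finally, let $\overline c(t)$ be the horizontal lifting of a geodesic $x(t)$ with $x(0)=e_1$. The matrix $f(\overline c(t))\in SL(2,\R)$ has first column $x(t)$. Call its second column $v(t)$, and let $(p(t),k(t))$ be the coordinates of $f_*(\overline c^{\,-1}\dot{\overline c})$. Then
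$$\dot x=px+kv,\qquad\dot v=(\alpha p+\beta k)x-pv .$$
Hence $k=\det(x,\dot x)$ and $\ddot x=(\dot p+p^2+\alpha pk+\beta k^2)x+\dot kv$. For the $2\pi$-periodic geodesic with $\dot x(0)=p_0e_1+e_2$ we have $k\equiv1$, and \eqref{ex} becomes
$$\dot p=-(p^2+\alpha p+\beta+1),\qquad p(0)=p_0 .$$
If $p_0$ is sufficiently negative, then $\dot p\leq-p^2/2$ for $t\geq0$, and $p$ tends to $-\infty$ at some time not later than $2/|p_0|$. By \cite[Theorem A]{Xu2}, recalled in Section 1.2, the decomposition cannot be reductive. \qed

\subsection{Weakly symmetric spray manifolds}
Following \cite{XX}, we call $(G/H,\G)$ \emph{weakly symmetric} if for each geodesic $c$ there is $g\in G$ with $g\cdot c(t)=c(-t)$ near $t=0$. We call it \emph{geodesic orbit} if for each geodesic $c$ there is $X\in\fg$ with $c(t)=\exp tX\cdot c(0)$ near $t=0$. The next theorem is due to \cite{BKV} in the Riemannian case and to \cite{XX} for reductive spray manifolds. We use the same idea of composing two reflections, but work on the tangent bundle instead of $\fm$.

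\begin{theorem}\label{ws}
Every weakly symmetric spray manifold $(G/H,\G)$ is geodesic orbit.
\end{theorem}

\begin{proof}
Let $c:(-\delta,\delta)\to G/H$ be a geodesic and $v=\dot c(0)$. For $|s|<\delta$, choose $g_s\in G$ with $g_s\cdot c(\frac s2+t)=c(\frac s2-t)$ near $t=0$. Weak symmetry implies that reversed geodesics are geodesics, so by uniqueness this equality holds for $|t|<\delta-|s|/2$. Differentiating at $t=-s/2$ gives $(g_s)_*v=-\dot c(s)$. Hence $\dot c(s)=(g_sg_0)_*v$ lies in the $G$-orbit of $v$ in $T(G/H)\backslash0$.

Orbits are weakly embedded submanifolds, so the velocity $\G(v)$ of the curve $s\mapsto\dot c(s)$ is tangent to this orbit. Thus $\G(v)=\widetilde X(v)$ for some $X\in\fg$, where $\widetilde X$ generates the flow $(\exp tX)_*$. This flow preserves both $\G$ and $\widetilde X$, so the two fields agree along $(\exp tX)_*v$. This curve is therefore an integral curve of $\G$, and $c(t)=\exp tX\cdot c(0)$.
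\end{proof}

\section{Automorphism group of a non-affine spray structure}
In this section $n\geq2$, and norms and volumes refer to an auxiliary Riemannian metric on $M$. We use two classical facts. The isometry group of a connected Riemannian manifold, complete or not, is a Lie group acting smoothly and properly \cite[Chapters I and VI]{KN}. A smooth proper action of a Lie group preserves some Riemannian metric \cite{Pa}.

\subsection{A compactness criterion}
The following lemma adapts the usual frame bundle argument for affine connections.

\begin{lemma}\label{cpt}
For any spray structure, $\Aut(M,\G)$ is a Lie group acting smoothly on $M$. A sequence $\phi_k$ in it has a convergent subsequence if there are points $x_k$ such that all $x_k$ and $\phi_k(x_k)$ lie in a compact set, and the maps $({\rm d}\phi_k)_{x_k}$ and their inverses are uniformly bounded.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the bundle of triples $(x,y,q)$, where $y\in T_xM\backslash\{0\}$ and $q$ is an inner product on $T_xM$. It is connected. For a tangent vector $(\dot x,\dot y,\dot q)$ of $\mathcal P$, put
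$$Dy^i=\dot y^i+\mathbf N^i_k(x,y)\dot x^k,\qquad Dq_{ij}=\dot q_{ij}-\big(\Gamma^l_{ik}(x,y)q_{lj}+\Gamma^l_{jk}(x,y)q_{il}\big)\dot x^k .$$
These are tensors at $x$, and $|\dot x|_q^2+|Dy|_q^2+|Dq|_q^2$ is a Riemannian metric on $\mathcal P$. The natural lifting $\widehat\phi$ of an automorphism $\phi$ is an isometry of this metric. So $\Aut(M,\G)$ is identified with a subgroup of the isometry group $I(\mathcal P)$.

This subgroup is closed. Indeed, if $\widehat\phi_k\to\psi$ in $I(\mathcal P)$, then $\widehat\phi_k^{\pm1}\to\psi^{\pm1}$ locally uniformly with all derivatives. So $\psi^{\pm1}$ map fibers to fibers and cover mutually inverse smooth maps $\phi^{\pm1}$ of $M$. Composing with local sections of $\mathcal P$, we see that $\phi_k\to\phi$ locally uniformly with all derivatives. Hence $\phi$ is an automorphism and $\psi=\widehat\phi$. This proves the first statement.

For the second, let $p_k=(x_k,y_k,q_k)$, where $q_k$ is the auxiliary metric at $x_k$ and $y_k$ is a unit vector. All $p_k$ and $\widehat\phi_k(p_k)$ lie in a compact subset of $\mathcal P$, and $I(\mathcal P)$ acts properly.
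\end{proof}

Let $\Omega$ be the set of $x\in M$ such that $\nabla^j\B$ does not vanish over $x$ for at least one $j\geq0$. It is open and $\Aut(M,\G)$-invariant, and it is nonempty if $\G$ is not affine.

\begin{theorem}\label{omega}
For any spray structure, $\Aut(M,\G)$ acts properly on $\Omega$.
\end{theorem}

\begin{proof}
Suppose $x_k\to x\in\Omega$ and $\phi_k(x_k)\to x'\in\Omega$. Choose $j$ and a compact neighborhood $K$ of $x$ such that $T=\nabla^j\B$ vanishes over no point of $K$. Let $K'$ be a compact neighborhood of $x'$. By Lemma \ref{key}, the inverses of $({\rm d}\phi_k)_{x_k}$ are uniformly bounded. The same argument for $\phi_k^{-1}$, with $x$ and $x'$ exchanged, bounds $({\rm d}\phi_k)_{x_k}$. By Lemma \ref{cpt}, $\phi_k$ has a convergent subsequence.
\end{proof}

\subsection{Proof of Theorem D}
\emph{The dimension bound.} By Theorem \ref{omega}, the stabilizer of a point of $\Omega$ is compact. By averaging, it preserves a Riemannian metric on the connected manifold $M$, so it embeds in $O(n)$. Hence $\dim\Aut(M,\G)\leq n+n(n-1)/2$. Equality holds for $\G^i=|y|y^i$ on Euclidean space.

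\emph{Case (1).} The set $\Omega$ is nonempty and invariant, so $\Omega=M$, and Theorem \ref{omega} applies.

\emph{Case (2).} Suppose $x\notin\Omega$. By \eqref{nabla}, each component of $\nabla^j\B$ is the corresponding $j$-th $x$-derivative of a component of $\B$, plus a combination with smooth coefficients of derivatives $\partial_x^\alpha\partial_y^\beta\B$ with $|\alpha|<j$. If a function vanishes on $T_xM\backslash\{0\}$, so do its $y$-derivatives. By induction on $j$, all partial derivatives of $\B$ vanish on $T_xM\backslash\{0\}$. Since $\B$ is analytic and $TM\backslash0$ is connected, $\B\equiv0$, a contradiction. So again $\Omega=M$.

\emph{Case (3).} Choose a closed ball $K$ such that $\B$ vanishes over no point of $K$, and apply Lemma \ref{key} with $K'=M$. For every automorphism $\phi$ and every $x\in K$, all singular values of ${\rm d}\phi_x$ are at least $\epsilon$. On the other hand,
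$$\int_K|\det{\rm d}\phi|=\mathrm{vol}(\phi(K))\leq\mathrm{vol}(M).$$
So there is $x_\phi\in K$ at which $|\det{\rm d}\phi|\leq V$, where $V=\mathrm{vol}(M)/\mathrm{vol}(K)$. At this point all singular values of ${\rm d}\phi$ lie in $[\epsilon,V\epsilon^{1-n}]$. By Lemma \ref{cpt}, every sequence in $\Aut(M,\G)$ has a convergent subsequence, so the group is compact.

\emph{The counterexample.} Let $\gamma=\mathrm{diag}(2,\frac12,1,\dots,1)$, and let $U\subset\R^n$ be the closed ball of radius $\frac14$ centered at $(1,1,0,\dots,0)$. The sets $\gamma^kU$, $k\in\mathbb Z$, are disjoint and form a locally finite family. Choose a nonzero smooth function $b$ supported in $U$, and put
$$\G^i=P(x,y)y^i,\qquad P(x,y)=\sum_{k\in\mathbb Z}b(\gamma^{-k}x)\,|\gamma^{-k}y| .$$
This is a smooth spray structure. It is not affine, since its coefficients are nonzero and odd in $y$. The map $\gamma$ is an automorphism which fixes $0$ and has the eigenvalue $2$, so it preserves no Riemannian metric.

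It remains to check completeness. A straight line meets only finitely many of the sets $\gamma^kU$. Otherwise one of the coordinates $x^1,x^2$, which is an affine function on the line, would be positive and tend to $0$ along an unbounded sequence of its points, and this is impossible. The geodesic with initial data $(x_0,w)$ is $x_0+s(t)w$, where $s(0)=0$ and
$$\dot s=\exp\Big(-2\int_0^sP(x_0+\xi w,w)\,{\rm d}\xi\Big).$$
The integrand has compact support, so $\dot s$ lies between two positive constants. Thus every geodesic is defined on $\R$. \qed

\end{document}
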